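\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{The Algebra of Schur Operators of a Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbf C}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\U}{\mathcal U}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We find a complete set of relations for the box-adding operators on $P$-partitions, for an arbitrary poset $P$ with finite principal order ideals. The chain gives the theorem of Liu--Smith and Meinel on Schur operators, and the square grid gives its analogue for plane partitions. We also obtain a basis of the resulting algebra, a minimal presentation for forests, and a classification of the finite posets for which the algebra is finitely presented.
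\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a poset in which each element has only finitely many elements below it. A \emph{$P$-partition} \cite{stanley} is a finitely supported order-reversing map $\lambda\colon P\to\ZZ_{\ge0}$, pictured as a column of $\lambda_v$ boxes over each $v\in P$. The \emph{Schur operator} $u_v$ puts one more box on column $v$, and it returns $0$ when the outcome is not a $P$-partition. For the chain $\NN=\{1,2,\dots\}$ these are Fomin's operators on Young's lattice \cite{fomin}, and for $\NN^2$ they act on plane partitions.

Fomin and Greene \cite{fomingreene} left open the problem of finding all relations when $P=\NN$. It was solved by Meinel \cite{meinel} and by Liu and Smith \cite{liusmith}. In terms of commutators $[f,g]=fg-gf$, the defining relations of \cite{liusmith} read
\begin{gather*}
[u_i,u_j]=0\quad\text{for }|i-j|\ge2,\\
[u_{i+1},u_i]\,u_i=0,\qquad u_{i+1}\,[u_{i+1},u_i]=0,\qquad u_{i+1}u_{i+2}\,[u_{i+1},u_i]=0.
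\end{gather*}
Meinel also gives a monomial basis and announces an analogue for particles on a circle, and Liu and Smith \cite{updown} later adjoined the box-removing operators on Young's lattice. We know of no earlier treatment of other posets. Here we solve the problem for every $P$, showing that products of iterated commutators always suffice.

A \emph{spindle} is a nonempty union $C$ of saturated chains from some $a\in P$ to some $b\ge a$. List its elements as $c_1,\dots,c_n$ along a fixed linear extension of $P$, and put
\[e_C=[u_{c_n},[\dots[u_{c_3},[u_{c_2},u_{c_1}]]\dots]].\]
We write $e_{ab}$ when $C$ is the whole interval $[a,b]$, so that $e_{aa}=u_a$.

Given intervals $[a_1,b_1],\dots,[a_k,b_k]$, let $n_j(v)$ count how many of the first $j$ contain $v$. Form a directed multigraph on $P$ with
\begin{itemize}
\item a \emph{down arc} $b\to a$ of \emph{gain} $\max_{0\le j\le k}(n_j(b)-n_j(a))$ for each cover $a\lessdot b$, and
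\item an \emph{up arc} $a_j\to b_j$ of gain $n_j(a_j)-n_j(b_j)$ for each $j$ with $a_j\ne b_j$.
\end{itemize}
The sequence of intervals is an \emph{obstruction} if some simple directed cycle, possibly of length two, uses every up arc and has positive total gain.

\begin{theorem*}
The algebra of Schur operators of $P$ has the following defining relations:
\begin{alignat}{2}
u_au_b&=u_bu_a&\qquad&\text{if neither of $a,b$ covers the other},\label{r1}\\
e_C&=0&&\text{if the spindle $C$ is not an interval},\label{r2}\\
e_{a_kb_k}\cdots e_{a_1b_1}&=0&&\text{if $[a_1,b_1],\dots,[a_k,b_k]$ is an obstruction}.\label{r3}
\end{alignat}
\end{theorem*}

This list is redundant in general. For the chain it can be cut down to binomials of bounded degree, and our second theorem shows how far these two features extend. A \emph{diamond} consists of four distinct elements with $z\lessdot p\lessdot c$ and $z\lessdot q\lessdot c$. A graph is \emph{distance-hereditary} if all of its connected induced subgraphs preserve distances.

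\begin{theorem*}
Let $G$ be the Hasse diagram of $P$.
\begin{enumerate}
\item[(a)] The ideal of relations is generated by differences of monomials if and only if $G$ is a forest. In that case a minimal presentation consists of \eqref{r1} and
\begin{equation}\label{r4}
u_v\,u_T\,u_v=u_{T^+}\,u_v^2\,u_{T^-}
\end{equation}
for each $v\in P$ and each finite nonempty set $T$ of neighbors of $v$. Here $u_T=\prod_{t\in T}u_t$, and $T^+$ and $T^-$ are the parts of $T$ above and below $v$.
\item[(b)] For finite $P$, the algebra is finitely presented if and only if $P$ has no diamond and $G$ is distance-hereditary.
\end{enumerate}
\end{theorem*}

In particular, plane partitions require relations of unbounded degree. A failure of bounded degree was found in \cite{updown} for a different algebra, generated by one up-operator and one down-operator on Young's lattice. Our commutators $e_C$ add connected skew shapes of height one, and in this respect they resemble the connected skew shapes that span the Lie algebra in Szczesny's Hall algebra \cite{szczesny}.

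Section 2 collects notation and the facts we quote. Both theorems are proved in Section 3.

\section{Preliminaries}

This section reviews posets, Schur operators, heaps, and two results on graphs.

\subsection{Posets}

We regard the Hasse diagram $G$ as an undirected graph, and we call a subset of $P$ \emph{connected} if it induces a connected subgraph. The graph $G$ has no triangles. Each of its $4$-cycles is either a diamond or a \emph{bowtie}, that is, two elements $a,a'$ each covered by two elements $b,b'$. A vertex of a cycle is \emph{straight} if it is neither a local minimum nor a local maximum of that cycle.

For finite $C\subseteq P$, let $1_C$ be its indicator function, and let $\ol C$ be the word listing $C$ in decreasing order with respect to the fixed linear extension.

\subsection{Schur operators}

Let $\U$ be the free associative $\CC$-algebra on the symbols $u_v$ for $v\in P$. For a word $x=x_1\cdots x_l$ put $u_x=u_{x_1}\cdots u_{x_l}$, so that the rightmost letter acts first. The \emph{weight} $w(x)$ records the number $w_v(x)$ of occurrences of each $v$. We write $x|_{ab}$ for the word obtained by erasing all letters but $a$ and $b$. A \emph{factor} is a consecutive subword.

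Let $I$ be the kernel of the action of $\U$ on the vector space spanned by the $P$-partitions. It is graded by weight, and $\U/I$ is the \emph{algebra of Schur operators of $P$}.

Any $f\in\U$ involves only the letters of some finite order ideal $P'$. Every $P'$-partition extends to a $P$-partition, and whether $f$ kills $\lambda$ depends only on $\lambda|_{P'}$. So $f$ is a relation for $P$ exactly when it is one for $P'$. Likewise, the instances of \eqref{r1}--\eqref{r4} with letters in $P'$ are the same for both posets. Hence \emph{we assume from now on that $P$ is finite}. Adding a constant to $\lambda$ then commutes with the action, so we also allow $P$-partitions to take negative values.

\subsection{Commutation and heaps}

Write $x\sim y$ if the words $x$ and $y$ are related by the commutations \eqref{r1}. The \emph{heap} $H(x)$ is the set of positions of $x$, labeled by their letters. Its partial order is generated by setting $s\prec t$ whenever $s$ is to the right of $t$ and their labels are equal or adjacent in $G$. Thus the labels along a saturated chain of $H(x)$ trace a walk in $G$, possibly with pauses. We use the following standard facts \cite{diekert,viennot}.
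\begin{itemize}
\item We have $x\sim y$ if and only if $w(x)=w(y)$ and $x|_{ab}=y|_{ab}$ for all $a\lessdot b$.
\item The words equivalent to $x$ are the linear extensions of $H(x)$, written from right to left.
\item Each convex subset of $H(x)$ is the heap of a factor of some word equivalent to $x$.
\end{itemize}

\subsection{Graphs}\label{graphs}

In a finite directed multigraph, let an arc $v\to v'$ of gain $g\in\ZZ$ stand for the inequality $\lambda_{v'}-\lambda_v\ge g$. Such a system has an integer solution if and only if no simple directed cycle has positive total gain \cite[Chapter 8]{schrijver}. Its solution set is closed under pointwise maxima, pointwise minima, and adding constants.

A \emph{hole} is an induced cycle of length at least $5$. A \emph{domino} is an induced subgraph formed by a $6$-cycle and one chord joining opposite vertices. For finite triangle-free graphs, the results of Bandelt and Mulder \cite{bandeltmulder} give the following.
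\begin{itemize}
\item Such a graph is distance-hereditary if and only if it has no hole and no domino.
\item If it is distance-hereditary and nonempty, then it has a vertex of degree at most one or two vertices with the same set of neighbors.
\end{itemize}

\section{Results}

We first exhibit monomials that are linearly independent modulo $I$. We then show that every other monomial is, up to commutation, the leading term of a vanishing product of commutators. Throughout, $J$ denotes the ideal generated by \eqref{r1}--\eqref{r3}.

\subsection{Standard words}

Following \cite{liusmith}, for each cover $a\lessdot b$ let $\alpha_{ab}(x)$ be the maximum of $w_b(\tilde x)-w_a(\tilde x)$ over all suffixes $\tilde x$ of $x$. It depends only on $x|_{ab}$ and satisfies $0\le\alpha_{ab}(x)\le w_b(x)$. Requiring each $\lambda+w(\tilde x)$ to be order-reversing gives, as in \cite{liusmith},
\begin{equation}\label{action}
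u_x(\lambda)=\begin{cases}\lambda+w(x)&\text{if $\alpha_{ab}(x)\le\lambda_a-\lambda_b$ for all $a\lessdot b$},\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular \eqref{r1} holds modulo $I$, and $u_{\ol C}(\lambda)\neq0$ exactly when $\lambda+1_C$ is a $P$-partition.

If $s\in H(x)$ is the $i$th occurrence of $v$ from the right, its \emph{level} is $h_\lambda(s)=\lambda_v+i$. This is the height of the box that $s$ adds.

\begin{lemma}\label{levels}
Suppose that $u_x(\lambda)\ne0$, that $s$ is to the right of $t$, and that the label of $s$ equals or covers the label of $t$. Then $h_\lambda(s)<h_\lambda(t)$.
\end{lemma}
\begin{proof}
Just after $s$ acts, the column of $t$ already has height at least $h_\lambda(s)$.
\end{proof}

We call $x$ \emph{standard}, with \emph{base} $\lambda$, if $u_x(\lambda)\ne0$ and $h_\lambda$ is weakly order-preserving on $H(x)$. Up to commutation, a standard word is therefore obtained by reading a skew shape one level at a time. Factors of standard words are standard.

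Let $r_{ab}(x)$ be the number of factors $ba$ in $x|_{ab}$. We call $x$ \emph{locally standard} if, for each $a\lessdot b$, the word $x|_{ab}$ has no factor $baa$ or $bba$. Equivalently, writing $w=w(x)$ and $r_{ab}=r_{ab}(x)$,
\begin{equation}\label{form}
x|_{ab}=a^{w_a-r_{ab}}(ba)^{r_{ab}}b^{w_b-r_{ab}}.
\end{equation}
In this case $\alpha_{ab}(x)=w_b-r_{ab}$.

\begin{proposition}\label{standard}
A word $x$ is standard with base $\lambda\in\ZZ^P$ if and only if it is locally standard and
\begin{equation}\label{overlap}
r_{ab}=\max(0,\lambda_b+w_b-\lambda_a)\qquad\text{for all }a\lessdot b.
\end{equation}
In that case $\alpha_{ab}(x)=\min(w_b,\lambda_a-\lambda_b)$.
\end{proposition}
\begin{proof}
Let $\lambda$ be a base. The letters $a$ and $b$ occupy the levels in $(\lambda_a,\lambda_a+w_a]$ and $(\lambda_b,\lambda_b+w_b]$, and each endpoint of the second range is at most the corresponding endpoint of the first. So the right side of \eqref{overlap} counts the shared levels. The letters act in order of level, and by Lemma~\ref{levels}, $a$ acts first on a shared level. This gives \eqref{form} and \eqref{overlap}.

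Conversely, \eqref{form} and \eqref{overlap} give $0\le\alpha_{ab}(x)=\min(w_b,\lambda_a-\lambda_b)$. Hence $\lambda$ is a $P$-partition and $u_x(\lambda)\ne0$. They also show that levels weakly increase from right to left in each $x|_{ab}$, so $h_\lambda$ is order-preserving.
\end{proof}

The triangularity argument of \cite{liusmith} applies to standard words.

\begin{proposition}\label{independent}
The monomials of pairwise inequivalent standard words are linearly independent modulo $I$.
\end{proposition}
\begin{proof}
Take a nontrivial dependence among words of one weight $w$. Among the words occurring in it, choose $x$ with $\alpha(x)$ minimal in the componentwise order, and let $\lambda$ be a base of $x$. If $y$ occurs and $u_y(\lambda)\ne0$, then
\[\alpha_{ab}(y)\le\min(w_b,\lambda_a-\lambda_b)=\alpha_{ab}(x)\]
for all $a\lessdot b$. Thus $\alpha(y)=\alpha(x)$, and $y\sim x$ by \eqref{form}. So exactly one term of the dependence survives on $\lambda$, a contradiction.
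\end{proof}

An \emph{inversion} of $x$ is a pair of positions in which the left letter covers the right letter. Equivalent words have equally many inversions. A nonstandard word is \emph{critical} if every proper convex subset of its heap is the heap of a standard word.

\begin{corollary}\label{reduce}
Let $J'\subseteq I$ be an ideal containing \eqref{r1}. Suppose that for each critical $x$, the monomial $u_x$ is congruent modulo $J'$ to a combination of monomials of the same weight with fewer inversions. Then $J'=I$, and the classes of standard words index a basis of $\U/I$.
\end{corollary}
\begin{proof}
A nonstandard word is equivalent to one with a critical factor, and rewriting that factor lowers the number of inversions. By induction the standard words span $\U/J'$. Now apply Proposition~\ref{independent}.
\end{proof}

\subsection{Key lemmas}

We start by computing the action of the commutators.

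\begin{lemma}\label{commutator}
Let $C$ be a spindle. Then $e_C(\lambda)=\lambda+1_C$ if $\lambda+1_C$ is a $P$-partition that is constant on $C$, and $e_C(\lambda)=0$ otherwise. Moreover, $e_C-u_{\ol C}$ is a combination of monomials of weight $1_C$ with fewer inversions than $\ol C$.
\end{lemma}
\begin{proof}
We induct on $n=|C|$, using only that each $c_j$ with $j>1$ covers an earlier element. The case $n=1$ is clear. Put $c=c_n$ and $C'=C\setminus\{c\}$, so that $e_C=u_ce_{C'}-e_{C'}u_c$.

Both terms kill $\lambda$ unless $\lambda$ is constant on $C'$ and $\lambda+1_C$ is a $P$-partition, so assume these conditions. Since $c$ is below no element of $C'$, the function $\lambda+1_{C'}$ is a $P$-partition, and $u_ce_{C'}(\lambda)=\lambda+1_C$. We also have $e_{C'}u_c(\lambda)=\lambda+1_C$, unless $\lambda_a=\lambda_c$ for some $a\lessdot c$, in which case it is $0$. Such an $a$ must lie in $C'$. As $c$ covers some element of $C'$, the exception occurs exactly when $\lambda$ is constant on $C$.

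Finally, every cover in $C$ gives an inversion of $\ol C$. Each other term of $e_C$ has some $c_j$ with $j>1$ to the right of $c_1,\dots,c_{j-1}$, and so it loses an inversion.
\end{proof}

Let $C_j=[a_j,b_j]$ for $1\le j\le k$, let $x=\ol C_k\cdots\ol C_1$, and read the arcs of the introduction as inequalities as in Section~\ref{graphs}. The down arcs say that $\lambda+n_j$ is a $P$-partition for $0\le j\le k$, that is, that $u_x(\lambda)\ne0$. Given this, the up arc $a_j\to b_j$ says that $\lambda+n_j$ is constant on $C_j$, that is, that $h_\lambda$ is constant on the factor $\ol C_j$.

\begin{proposition}\label{hold}
We have $J\subseteq I$.
\end{proposition}
\begin{proof}
We have seen that \eqref{r1} holds. Let $C$ be a spindle from $a$ to $b$ with $e_C(\lambda)\ne0$. Then $\lambda$ and $\lambda+1_C$ each take equal values at $a$ and $b$, so both are constant on $[a,b]$. Hence $C=[a,b]$, which proves \eqref{r2}. If the product in \eqref{r3} does not kill $\lambda$, then $\lambda$ satisfies the inequalities of all arcs, so no cycle has positive gain.
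\end{proof}

A \emph{factorization} of $x$ is a sequence $(C_1,\dots,C_k)$ of nonempty connected sets, called \emph{blocks}, such that $x\sim\ol C_k\cdots\ol C_1$. Every word has a factorization into singletons. A factorization is \emph{flat} if there is a $\lambda$ with $u_x(\lambda)\ne0$ such that $h_\lambda$ is constant on each factor $\ol C_j$. The next two lemmas produce a relation from any nonstandard word, first by merging blocks and then by splitting them.

\begin{lemma}\label{merge}
A nonstandard word has a factorization that is not flat.
\end{lemma}
\begin{proof}
Take a factorization of $x$ with as few blocks as possible, and suppose that it is flat, with $C_j$ at level $h_j$. Suppose $h_j>h_{j+1}$. By Lemma~\ref{levels}, the sets $C_j$ and $C_{j+1}$ are disjoint and no element of $C_j$ covers an element of $C_{j+1}$. Hence
\[\ol C_{j+1}\ol C_j\sim\ol{C_j\cup C_{j+1}}.\]
By minimality $C_j\cup C_{j+1}$ is not connected. So no edge joins the two blocks, and we may interchange them without changing their levels. Repeating this sorts the blocks by level, which shows that $x$ is standard.
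\end{proof}

\begin{lemma}\label{split}
Among the nonflat factorizations of a word, take one with as many blocks as possible. Then every block is a spindle.
\end{lemma}
\begin{proof}
Fix a block $C$, and give it the partial order generated by the covers of $P$ with both ends in $C$. We must show that this order has a greatest and a least element.

Let $L$ be the set of $\lambda$ such that $u_x(\lambda)\ne0$ and $h_\lambda$ is constant on each of the other factors. By \eqref{action}, $L$ is cut out by bounds on differences, so it is closed under maxima, minima, and adding constants. For $v\in C$ let $h_\lambda(v)$ be the level of $v$ in our fixed factor. It differs from $\lambda_v$ by a number independent of $\lambda$. For $\lambda\in L$ these levels are order-reversing on $C$, since they are the column heights just after the factor acts.

Suppose that $C$ has no greatest element, and let $p\in C$. The set $E$ of elements of $C$ weakly below $p$ is connected and proper. Let $F$ be a connected component of $C\setminus E$, and let $D=C\setminus F$. Every component of $C\setminus E$ is adjacent to $E$, so $D$ is connected. There is an edge between $D$ and $F$, and all such edges go up from $E$ to $F$. Thus $\ol C\sim\ol F\,\ol D$.

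Splitting $C$ in this way gives a factorization with more blocks, which must be flat. So there is a $\lambda^p\in L$ whose levels are constant on $D$ and on $F$, with the level on $D$ at least that on $F$. After adding a constant, $h_{\lambda^p}(p)=0$ and $h_{\lambda^p}\le0$ on $C$. Then $\max_{p\in C}\lambda^p$ lies in $L$ and has level $0$ on all of $C$. This makes the original factorization flat, a contradiction.

The existence of a least element follows in the same way, using the elements weakly above $p$ and the pointwise minimum.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
We have $I=J$. The commutation classes of standard words index a basis of $\U/I$.
\end{theorem}
\begin{proof}
Let $x$ be nonstandard. By Lemmas~\ref{merge} and~\ref{split}, it has a nonflat factorization $(C_1,\dots,C_k)$ with the greatest possible number of blocks, and these blocks are spindles. We claim that
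\[R_x=e_{C_k}\cdots e_{C_1}\]
lies in $J$. If some block is not an interval, this follows from \eqref{r2}.

Otherwise, nonflatness means that the inequalities of the down and up arcs have no common solution. So some simple directed cycle has positive gain. Suppose that it omits the up arc of a block $C_j$ with $|C_j|>1$, and split $C_j$ into singletons. Flatness of the new factorization would still imply all inequalities on the cycle. The new factorization is therefore nonflat and has more blocks, which is impossible. Hence the blocks form an obstruction, and $R_x\in J$ by \eqref{r3}.

By Lemma~\ref{commutator}, $R_x$ equals, modulo \eqref{r1}, the sum of $u_x$ and a combination of monomials of the same weight with fewer inversions. Proposition~\ref{hold} and Corollary~\ref{reduce} finish the proof.
\end{proof}

\begin{example}
In $\NN^2$, consider a unit square $z\lessdot p,q\lessdot c$. The chain $\{z,p,c\}$ is not an interval, so $[u_c,[u_p,u_z]]=0$ on plane partitions. Next take the interval $[p,c]$, then $k\ge1$ copies of $[q,q]$, and then $[z,p]$. The cycle $p\to c\to q\to z\to p$ has gains $0,1,k,-1$. Therefore
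\[[u_p,u_z]\,u_q^k\,[u_c,u_p]=0.\]
The proofs of Lemmas~\ref{spiral} and~\ref{findspiral} will show that for $k\ge2$, this relation does not follow from relations of lower degree.
\end{example}

\subsection{Forests}

To shorten the list of relations, we examine critical words.

\begin{lemma}\label{edge}
Let $x$ be critical, let $a\lessdot b$, and suppose that $x|_{ab}$ has a factor $baa$ or $bba$. Then this factor is all of $x|_{ab}$, its right end is the least element of $H(x)$, and its left end is the greatest.
\end{lemma}
\begin{proof}
The interval of $H(x)$ between the two ends is convex, and its restriction to $a$ and $b$ is the given factor. It is therefore nonstandard, so it is all of $H(x)$.
\end{proof}

\begin{theorem}\label{forest}
If $G$ is a forest, then \eqref{r1} and \eqref{r4} form a minimal generating set of $I$. If $G$ has a cycle, then $I$ is not generated by differences of monomials.
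\end{theorem}
\begin{proof}
Let $G$ be a forest. The two sides of \eqref{r4} have the same restrictions to all covers, except for $vbv$ and $bvv$ when $b\in T^+$, and $vav$ and $vva$ when $a\in T^-$. So they have the same $\alpha$, and \eqref{r4} holds by \eqref{action}.

On a forest the equations $\lambda_b+w_b-\lambda_a=r_{ab}$ always have a solution, so locally standard words are standard. Hence Lemma~\ref{edge} applies to every critical word $x$.

Suppose $x|_{ab}=baa$, with positions $s\prec s'\prec t$, and let $q\ne t$ be any position. A saturated chain from $s$ to $q$ avoids the label $b$, so the label of $q$ lies on the same side of the edge $ab$ as $a$. A saturated chain from $q$ to $t$ must then use the label $a$, so $q\preceq s'$. Thus $x=baya$, where $aya$ is standard and all positions of $y$ lie between $s$ and $s'$ in $H(x)$.

No neighbor $c$ of $a$ occurs twice in $y$, for then $(aya)|_{ac}$ would contain both $acc$ and $cca$, one of which is forbidden. No other letter occurs in $y$ at all, since the walks from $a$ to that letter and back would pass twice through one neighbor of $a$. So $y$ lists a set $S$ of neighbors of $a$, with $b\notin S$. Using \eqref{r4} for $S$ and for $S\cup\{b\}$ gives
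\[u_x\equiv u_bu_au_Su_a\equiv u_bu_{S^+}u_a^2u_{S^-}\equiv u_au_bu_Su_a,\]
and the last monomial has one inversion fewer. If $x|_{ab}=bba$, the mirror argument gives $u_x\equiv u_bu_Su_bu_a\equiv u_bu_Su_au_b$ for a set $S$ of neighbors of $b$. By Corollary~\ref{reduce}, the relations generate $I$.

The relations \eqref{r1}, one for each unordered pair of distinct nonadjacent vertices, are the only ones of degree two and have distinct weights. So none can be dropped. A word equivalent to the left side of \eqref{r4} begins and ends with $v$ and has no other repeated letter. Both sides of every instance of \eqref{r4} have a repeated letter, and different instances have different weights. So no other instance applies to such a word, and no instance of \eqref{r4} can be dropped.

Now suppose that $v_0,\dots,v_n$ is a cycle of $G$ with $v_0\lessdot v_n$, and put $x=v_n\cdots v_0$. The heap $H(x)$ is a chain, and $v_{i+1}\lessdot v_i$ for some $i$. If $x$ were standard, Lemma~\ref{levels} would leave column $v_n$ higher than column $v_0$. So $x$ is nonstandard, and $R_x$ is a relation of weight $w(x)$ that does not follow from \eqref{r1}.

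On the other hand, let $y\not\sim z$ have weight $w(x)$, say with $y|_{ab}=ba$ and $z|_{ab}=ab$ for some $a\lessdot b$. Contracting a cover in the directed Hasse diagram creates no directed cycle, so some $\lambda$ has $\lambda_a=\lambda_b$ and decreases strictly along all other covers. Then $u_y(\lambda)\ne0=u_z(\lambda)$. So every difference of monomials of this weight in $I$ follows from \eqref{r1}. An ideal generated by differences of monomials is spanned by them, so $I$ is not such an ideal.
\end{proof}

For $P=\NN$, relation \eqref{r4} gives the two cubic relations of the introduction and $u_iu_{i+1}u_{i-1}u_i=u_{i+1}u_i^2u_{i-1}$, which is equivalent to the quartic relation modulo the cubic ones. Thus we recover the main theorem of \cite{liusmith}.

\subsection{Finite presentations}

Call $P$ \emph{tame} if it has no diamond, no hole, and no domino. Equivalently, $P$ has no diamond and $G$ is distance-hereditary.

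In a tame poset every induced cycle is a bowtie. It follows that \emph{no cycle has a straight vertex}. Indeed, if $v$ were straight, a shortest path in $G-v$ from a lower cover of $v$ to an upper cover of $v$ would close up to an induced cycle in which $v$ is straight.

\begin{lemma}\label{bowtie}
Let $P$ be tame. A locally standard word is standard if and only if, for every labeling $a,a'\lessdot b,b'$ of every bowtie,
\begin{equation}\label{B}
r_{ab}>0\text{ and }r_{a'b'}>0\quad\Longrightarrow\quad r_{ab}+r_{a'b'}\le r_{ab'}+r_{a'b}.
\end{equation}
\end{lemma}
\begin{proof}
Condition \eqref{B} follows at once from \eqref{overlap}. Conversely, assuming \eqref{B}, we solve \eqref{overlap} on each induced subgraph of $G$ by induction on its size. A solution always extends to a vertex of degree at most one. So by Section~\ref{graphs}, we may assume that two vertices $a,a'$ of the subgraph have the same set $N$ of neighbors in it, with $|N|\ge2$. All $4$-cycles are bowties, so $N$ lies above both vertices or below both.

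Suppose that $N$ lies above both. Name the two vertices so that the largest value of $r$ on the edges joining them to $N$ is some $r_{ab_0}$. If $r_{a'b}>0$, then \eqref{B} gives $r_{ab}-r_{a'b}\ge r_{ab_0}-r_{a'b_0}\ge0$, and in particular $r_{ab}>0$. More generally, \eqref{B} gives
\[r_{ab}-r_{a'b}\ge r_{ab'}-r_{a'b'}\qquad\text{whenever $r_{a'b}>0$ and $r_{ab'}>0$}.\]
Hence $r_{ab}-r_{a'b}$ has a common value $\delta\ge0$ for all $b\in N$ with $r_{a'b}>0$, and $r_{ab}\le\delta$ for the other $b\in N$. (If all $r_{a'b}$ vanish, take $\delta=r_{ab_0}$.) That is, $r_{a'b}=\max(0,r_{ab}-\delta)$ on $N$. So we solve without $a'$ and put $\lambda_{a'}=\lambda_a+\delta$.

If $N$ lies below both, the same argument applies with $\lambda_{a'}+w_{a'}=\lambda_a+w_a-\delta$.
\end{proof}

\begin{lemma}\label{twice}
If $P$ is tame, then no letter occurs more than twice in a critical word.
\end{lemma}
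\begin{proof}
Let $x$ be critical and put $H=H(x)$. We first claim that $H$ has a least element and a greatest element, that the label of the greatest covers the label of the least, and that these two labels occur at most twice each.

If $x$ is not locally standard, this is Lemma~\ref{edge}. Otherwise \eqref{B} fails for some $a,a',b,b'$, and it is restored by deleting any minimal or maximal element of $H$. Such a deletion must change one of the four numbers in \eqref{B}. So minimal elements have label $a$ or $a'$, and maximal elements have label $b$ or $b'$. By symmetry, say that a minimal element has label $a$. By \eqref{form}, $r_{ab'}=w_{b'}\ge r_{a'b'}>0$, and the deletion lowers both $r_{ab}$ and $r_{ab'}$ by one. The inequality in \eqref{B} still fails afterwards, so $r_{ab}=1$. Now $1+r_{a'b'}>w_{b'}+r_{a'b}$ forces $r_{a'b}=0$ and $r_{a'b'}=w_{b'}$.

Since $r_{a'b}=0$, every $b$ acts before every $a'$. So no $a'$ is minimal and no $b$ is maximal. Thus $H$ has a least element labeled $a$ and a greatest element labeled $b'$. The latter gives $r_{ab'}=w_a$, and deleting it shows as before that $r_{a'b'}=1$. Hence $w_a=w_{b'}=1$, which proves the claim.

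Rename so that the least element $s$ has label $a$ and the greatest element $t$ has label $b$. Choose bases for $H\setminus\{t\}$ and $H\setminus\{s\}$, with level functions $h$ and $h'$ normalized by $h(s)=0$ and $h'(t)=0$. Then $h\ge0$ and $h'\le0$. Since $w_a,w_b\le2$ and column heights are order-reversing,
\begin{enumerate}
\item[(i)] $h\le1$ at positions labeled by $a$ or an upper cover of $a$;
\item[(ii)] $h'\ge-1$ at positions labeled by $b$ or a lower cover of $b$.
\end{enumerate}
Suppose that $v$ occurs at least three times, with least occurrence $p$ and greatest occurrence $q$. Then $h(q)\ge2$ and $h'(p)\le-2$. Let $G'$ be obtained from $G$ by deleting $a$ and its neighbors.

Take a saturated chain from $q$ to $t$. Its elements other than $t$ have $h\ge2$, so by (i) their labels are neither $a$ nor upper covers of $a$. They are not lower covers of $a$ either, since a walk from a lower cover to $b$ avoiding $a$ would make $a$ straight on some cycle. So the component $K$ of $G'$ containing $v$ exists and contains a neighbor of $b$.

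Now take a saturated chain from $s$ to $p$. Its elements other than $s$ have $h'\le-2$. Let $d$ be its first label in $K$, and let $c$ be the preceding label. Then $c$ is a neighbor of $a$, and $c\ne b$ by (ii). So $d$ is at distance two from $a$ in $G$, and hence also in the connected induced subgraph on $K\cup\{a,b\}$. There $b$ is the only neighbor of $a$, so $d$ is adjacent to $b$. The $4$-cycle $a,c,d,b$ is a bowtie, so $d\lessdot b$. This contradicts (ii).
\end{proof}

We turn to posets that are not tame. A \emph{shortcut} of a path or cycle $Y$ in $G$ is a saturated chain of positive length whose ends lie on $Y$, but whose edges and interior vertices do not. A \emph{spiral} is a sequence of saturated chains $A_1,\dots,A_m$, with $m\ge3$, satisfying the following conditions.
\begin{itemize}
\item We have $|A_1|,|A_m|\ge2$, $\min A_{i+1}\lessdot\max A_i$ for $i<m$, and $\min A_1\le\max A_m$.
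\item The walk that climbs $A_1,\dots,A_m$ in turn becomes a path when its first vertex is deleted, and also when its last vertex is deleted.
\item Every shortcut of either path has its bottom in the last chain of that path and its top in the first chain.
\end{itemize}

\begin{lemma}\label{spiral}
If $P$ has a spiral, then $I$ is not finitely generated.
\end{lemma}
\begin{proof}
Put $a=\min A_1$ and $b=\max A_m$. For $k\ge2$ consider
\[R=e_{A_m}\cdots e_{A_3}e_{A_2}^ke_{A_1}.\]
If $R(\lambda)\ne0$, then by Lemmas~\ref{commutator} and~\ref{levels} the factors act at strictly increasing levels. If the first level is $\ell$, column $b$ ends at height at least $\ell+k+1$, while column $a$ ends at height at most $\ell+1$. This contradicts $a\le b$, so $R\in I$. Since $k$ is arbitrary, it suffices to show that $R\notin\sum_v(u_vI+Iu_v)$.

Let $X$ be the set of words $\ol A_m\cdots\ol A_3\,y\,\ol A_1$, where $y$ has weight $k1_{A_2}$ and $\alpha(y)$ vanishes on the covers in $A_2$. Let $\phi_X\colon\U\to\CC$ sum the coefficients of these words. Only the leading term of $R$ lies in $X$, so $\phi_X(R)=1$. We have $X=bX'=X''a$, where $X'$ and $X''$ are defined in the same way from the two paths of the spiral. It is therefore enough to prove that $\phi_{X'}$ and $\phi_{X''}$ vanish on $I$.

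Let $Y$ be either path, with chains $B_1,\dots,B_m$. Put $k_2=k$ and $k_i=1$ for $i\ne2$, and let $w=\sum k_i1_{B_i}$. For $\epsilon\in\{0,1\}^{m-1}$, define $\lambda=\lambda^\epsilon$ to be $\ell_i$ on $B_i$, where
\[\ell_1=0,\qquad \ell_{i+1}=\ell_i+k_i-\epsilon_i.\]
For $z\notin Y$, let $\lambda_z$ be the maximum of $0$ and the numbers $\lambda_v+w_v$, where $v\in Y$ is the top of a saturated chain from $z$ that meets $Y$ only in $v$.

We claim that $\lambda_c\ge\lambda_d+w_d$ for every cover $c\lessdot d$ that is not an edge of $Y$. For $c\notin Y$ this follows from the definition. For $c\in Y$, the right side is $0$ or is $\lambda_v+w_v$ for the top $v$ of a shortcut with bottom $c$. In the latter case $v\in B_1$ and $c\in B_m$, so $\lambda_v+w_v=1\le k-1\le\lambda_c$.

Thus $\lambda^\epsilon$ is a $P$-partition, and the covers off $Y$ impose no condition in \eqref{action} on words of weight $w$. Such a word $x$ has $u_x(\lambda^\epsilon)\ne0$ exactly when $\alpha(x)$ vanishes on the covers inside each $B_i$ and is at most $k_i-\epsilon_i$ on each link $\min B_{i+1}\lessdot\max B_i$. Let $\ev_\epsilon$ sum the coefficients of these words. It vanishes on $I$, and hence so does
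\[\sum_\epsilon(-1)^{\epsilon_1+\dots+\epsilon_{m-1}}\ev_\epsilon.\]
This functional sums the coefficients of the words for which $\alpha$ vanishes inside each $B_i$ and equals $k_i$ on the $i$th link. The first condition implies that, among the letters of $B_i$, the first to act is $\min B_i$ and the last is $\max B_i$. The second then says that all letters of $B_i$ act before all letters of $B_{i+1}$. So the functional is $\phi_{X'}$ or $\phi_{X''}$, as required.
\end{proof}

\begin{lemma}\label{findspiral}
If $P$ is not tame, then it has a spiral.
\end{lemma}
\begin{proof}
\emph{Case 1: some interval is not a chain.} Let $[z,c]$ be a minimal such interval. For $z<p<c$, both $[z,p]$ and $[p,c]$ are chains. So the interior of $[z,c]$ is a disjoint union of at least two mutually incomparable chains. Let $p_1\lessdot\dots\lessdot p_i$ and $q_1\lessdot\dots\lessdot q_j$ be two of them, and take
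\[\{p_1,\dots,p_i,c\},\ \{q_j\},\ \dots,\ \{q_1\},\ \{z,p_1\}.\]
The shortcuts of either path are the remaining saturated chains from $z$ to $c$, together with one edge. That edge goes up from $p_1$ if the first vertex was deleted, and it is $z\lessdot p_1$ if the last vertex was deleted. So this is a spiral.

\emph{Case 2: all intervals are chains, and some cycle has a straight vertex.} Let $\sigma(Z)$ be the number of local minima of a cycle $Z$. Since intervals are chains, $\sigma\ge2$ for every cycle. Among cycles with a straight vertex, choose $Z$ with $\sigma(Z)$ least.

We claim that $Z$ has no shortcut. A shortcut would form two cycles $Z_1,Z_2$ with the two arcs of $Z$. Its top and its interior vertices are local minima of neither, and its bottom is a local minimum of both only if it is one of $Z$. So $\sigma(Z_1)+\sigma(Z_2)\le\sigma(Z)+1$, and both terms are less than $\sigma(Z)$. But a straight vertex of $Z$ is straight in $Z_1$ or $Z_2$, even if it is an end of the shortcut. This contradicts the choice of $Z$.

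Traverse $Z$ so as to pass downward through a straight vertex $v$, and cut $Z$ at all downward steps. This gives a cyclic sequence of chains, one of which is $\{v\}$ and at least two of which are not singletons. Start at the last nonsingleton before $\{v\}$, go around once, and discard any singletons at the end. The resulting chains $A_1,\dots,A_m$ have $m\ge3$, and the rest of $Z$ descends from $\max A_m$ to $\min A_1$. A shortcut of either path would have to be the complementary arc of $Z$. That arc is not a chain, since it has the local minimum $\min A_1$ or the local maximum $\max A_m$ in its interior. So we have a spiral.

\emph{Case 3: no cycle has a straight vertex.} Then there is no diamond, so there is a hole or a domino. Every shortcut of a path is a single edge, since an interior vertex would be straight on a cycle. The hole, or the $6$-cycle of the domino, has the form
\[a_1\lessdot b_1\gtrdot a_2\lessdot b_2\gtrdot\dots\gtrdot a_m\lessdot b_m\gtrdot a_1\]
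with $m\ge3$. For a domino, rotate the indices so that the chord joins $a_3$ and $b_1$. Then $a_3\lessdot b_1$, since there are no straight vertices. This chord is the only possible shortcut, so the chains $A_i=\{a_i,b_i\}$ form a spiral.
\end{proof}

\begin{theorem}\label{finite}
For a finite poset $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] The algebra $\U/I$ is finitely presented.
\item[(b)] The ideal $I$ is generated by elements of degree at most two in each $u_v$.
\item[(c)] The poset $P$ has no diamond, and $G$ is distance-hereditary.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{reduce}, $I$ is generated by \eqref{r1} and the elements $R_x$ from the proof of Theorem~\ref{main}, for $x$ critical. So (c) implies (b) by Lemma~\ref{twice}. The elements in (b) lie in a finite-dimensional space, so (b) implies (a). Finite presentability does not depend on the choice of a finite generating set, so (a) implies that $I$ is finitely generated. Then (c) follows from Lemmas~\ref{spiral} and~\ref{findspiral}.
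\end{proof}

\begin{corollary}
The algebra of Schur operators on plane partitions is presented by \eqref{r1}--\eqref{r3} with $P=\NN^2$. Its ideal of relations is generated neither in bounded degree nor by differences of monomials.
\end{corollary}
\begin{proof}
The first statement is Theorem~\ref{main}. Since $I$ is graded by weight, either property would pass to the order ideal $\{1,2\}^2$. This is a diamond, so both are ruled out by Theorems~\ref{finite} and~\ref{forest}.
\end{proof}

\end{document}
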